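\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\Base{\mathbb A}
\def\M{\mathcal M}
\def\Core{\mathcal C}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cW{\mathcal W}
\def\cK{\mathcal K}
\def\cG{\mathcal G}
\def\fS{\mathfrak S}
\def\fL{\mathfrak L}
\def\sF{\mathsf F}
\def\RG{\mathrm R\Gamma}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
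\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\title{Mirror symmetry for wobbly upward flows on Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minets and \v Zivanovi\'c proposed that very stable upward flows on Hilbert schemes of elliptic surfaces are mirror to modified Procesi bundles, and proved an identity of Euler pairings as evidence.
We prove the duality itself, over the whole base and for wobbly as well as very stable ideals.
The mirror of a modified Procesi bundle is an explicit Cohen--Macaulay Lagrangian sheaf.
We compute its cycle, prove the conjecture on its support, and lift the identity of pairings to an isomorphism of free modules.
For any number of points, we show that the graded rank of this sheaf over the base lies between the virtual and the genuine equivariant multiplicity, as conjectured.
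Finally, we disprove two stronger forms of the duality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
To a very stable Higgs bundle of type $(1,\ldots,1)$, Hausel--Hitchin~\cite{HH} attach two sheaves on the moduli space: the structure sheaf of its upward flow, and a tautological vector bundle.
They give evidence that the two correspond under the mirror symmetry of Donagi--Pantev~\cite{DP}, and they identify the rank of the bundle with the multiplicity of a component of the nilpotent cone.
Minets--\v Zivanovi\'c~\cite{MZ} developed a parallel picture for Hilbert schemes.

Write $\T=\mathbb G_m$, and let $\theta:S\to\C$ be one of the $\T$-equivariant elliptic surfaces of~\cite[Ex.~2.2]{MZ}.
Thus $S$ is either \emph{parabolic}, that is the minimal resolution $S_{\Z/e}$ of $T^*E/(\Z/e)$ for an elliptic curve $E$ and $e\in\{1,2,3,4,6\}$, or one of the three \emph{Painlev\'e} surfaces $S^{\mathrm I},S^{\mathrm{II}},S^{\mathrm{IV}}$.
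We obtain an integrable system
\[
\theta:\M=\Hilb^nS\to\Base=\Sym^n\C
\]
with core $\Core=\theta^{-1}(0)$.
The upward flow $W_I^+$ of $I\in\M^\T$ consists of the points which tend to $I$ as $t\to0$.
One calls $I$ \emph{very stable} if $W_I^+$ is closed, and \emph{wobbly} otherwise.
Throughout, a \emph{fixed ideal} is a point $I\in\M^\T$ with $W_I^+$ Lagrangian.
For parabolic $S$ every point of $\M^\T$ qualifies.
For Painlev\'e $S$ the condition is that $I$ avoids the bottom fixed point of $S$~\cite[Prop.~4.22]{MZ}.

For parabolic $S$, a modified Procesi bundle $\cP_I$ is attached in~\cite{MZ} to each fixed ideal, and mirror duality is taken to be an explicit autoequivalence $\fL$ of the derived category of $\M$.
The central claim there, labelled (MS), is that $\cO_{W_I^+}$ and $\cP_I$ are mirror to each other when $I$ is very stable.
It is checked over a dense open subset of $\Base$, and through the equality of equivariant Euler pairings~\cite[Th.~7.8]{MZ}
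\begin{equation}\label{eq:MZ}
\chi_t(\cO_{W_I^+}^\vee,\cP_J)=\chi_t(\cP_I^\vee,\cO_{W_J^+}),\qquad I,J\text{ very stable}.
\end{equation}
Three questions remain.
\begin{enumerate}[label=(\roman*)]
\item Does the duality hold for the sheaves themselves, over all of $\Base$?
\item What is the mirror of $\cP_I$ for wobbly $I$, and what becomes of~\eqref{eq:MZ}?
\item How is this mirror related to the equivariant multiplicities of the core?
\end{enumerate}

\subsection{Mirror symmetry}
We answer these questions for all $S$ and $n$.
A fixed ideal $I$ is given by Young diagrams $\lambda(p)$ placed at fixed points $p\in S$.
Let $a$ run over the columns of these diagrams, the column $a$ having height $n_a$ and base point $p_a$, and put $\fS_I=\prod_a\fS_{n_a}\subset\fS_n$.
Each $p$ carries a tautological bundle $V_p$ on $S$.
We also attach to it a divisor
\[
D_p=\sum\nolimits_q d(p,q)\,\overline{W_q^+},
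\]
where $d(p,q)$ is the number of fixed points on the chain of $\T$-curves from $p$ to $q$, ends included, and is zero if there is no such chain.
Let $\M\xleftarrow{\rho}X\xrightarrow{\pi}S^n$ be the isospectral Hilbert scheme, and $\omega_\rho$ the relative dualizing sheaf.
Writing $V_I=\boxtimes_aV_{p_a}^{\boxtimes n_a}$ and $D_I=\prod_aD_{p_a}^{n_a}$, set
\begin{equation}\label{eq:defs}
\cP_I=(\rho_*\pi^*V_I)^{\fS_I},\qquad
\cW_I=\bigl(\rho_*(\omega_\rho|_{\pi^{-1}(D_I)})\bigr)^{\fS_I}.
\end{equation}
The \emph{Lagrangian closure} $W_I^{\gg}$ is the smallest closed set which contains $I$ and the upward flows of all of its own fixed points~\cite{Hau,MZ}.

\begin{thmintro}[Theorems~\ref{thm:duality}, \ref{thm:cycle} and~\ref{thm:support}]\label{thmA}
Let $I$ be any fixed ideal.
\begin{enumerate}
\item We have $\fL(\cW_I)\simeq\cP_I$ and $\fL(\cP_I^\vee)\simeq\cW_I^\vee$, equivariantly for $\T$.
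\item The sheaf $\cW_I$ is Cohen--Macaulay of dimension $n$, and its support is contained in $W_I^{\gg}$.
In a neighbourhood of $W_I^+$ it is $\cO_{W_I^+}$, twisted by an explicit character.
If $I$ is very stable, then $\cW_I\simeq\cO_{W_I^+}$.
\item Let $J$ be a fixed ideal whose diagrams have rows $r$ of length $n_r$ and base point $q_r$.
The multiplicity of $\cW_I$ along $W_J^+$ is the coefficient of $\prod_az_a^{n_a}\prod_ru_r^{n_r}$ in
\[
\prod\nolimits_{a,r}(1+z_au_r)^{d(p_a,q_r)}.
\]
\end{enumerate}
\end{thmintro}

In particular $\fL(\cO_{W_I^+})\simeq\cP_I$ for very stable $I$, and~\cite[Conj.~7.11]{MZ} on the support of the mirror holds.
The identity~\eqref{eq:MZ} extends to all pairs, and holds before taking Euler characteristics.

\begin{thmintro}[Theorem~\ref{thm:pairing}]\label{thmB}
For any fixed ideals $I,J$, with columns indexed by $a$ and $b$ respectively, we have isomorphisms of graded free $\C[\Base]$-modules
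\[
\RHom(\cW_I^\vee,\cP_J)\simeq\bigoplus_A\bigotimes_{a,b}\Sym^{A_{ab}}H^0(D_{p_a},V_{p_b})\simeq\RHom(\cP_I^\vee,\cW_J).
\]
Here $A$ runs over the non-negative integer matrices with $\sum_bA_{ab}=n_a$ and $\sum_aA_{ab}=n_b$.
\end{thmintro}

\begin{rmk}
The equivalence $\fL$ is not new.
It goes back to Groechenig~\cite{Gro}, and rests on~\cite{BKR,Hai,Plo}; see also~\cite{Mar}.
Bai~\cite{Bai} showed that its kernel is symmetric and Cohen--Macaulay for elliptic surfaces with a section and integral fibres.
The use of the transposed McKay functor to compute Ext groups is due to Krug~\cite{Kru}.
For a smooth reduced curve in place of the divisors $D_p$, our sheaves are close to the Procesi bundle modulo one set of variables.
That sheaf was studied by Haiman~\cite{Hai}, and Gordon--Stafford~\cite[Th.~6.7]{GS} expressed the corresponding cycles through Kostka numbers; Theorem~\ref{thmA}(3) extends their computation.
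Components of Hilbert schemes of non-reduced curves were studied by Luan~\cite{Lua}, and cohomology classes of very stable upward flows by \v Zivanovi\'c~\cite{Ziv}.
\end{rmk}

\subsection{Equivariant multiplicities}
Let $F\subset\M^\T$ be the component of $I$, and let $m_F$ be the multiplicity of the corresponding component of $\Core$.
Two equivariant multiplicities are defined in~\cite{MZ}.
The virtual one $\mu_F(t)$ is an explicit rational function.
The genuine one $m_F(t)$ satisfies $m_F(1)=m_F$; when $F$ has no very stable points, it is computed there for $n\le2$ only.
Let $\kappa:\Base\to\M$ be the zero section.

\begin{thmintro}[Corollary~\ref{cor:rank} and Theorem~\ref{thm:ineq}]\label{thmC}
For any fixed ideal $I\in F$, the complex $\theta_*\cW_I\simeq\kappa^*\cP_I$ is a free $\cO_\Base$-module of rank $m_F$.
Its graded rank $\chi_I(t)$ satisfies
\[
\mu_F(t)\le\chi_I(t)\le m_F(t)\qquad\text{for all }t>1.
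\]
The first inequality is strict exactly when $F$ has no very stable points.
\end{thmintro}

These inequalities were conjectured in~\cite[\S1.4]{MZ}, and verified for $n\le2$ in~\cite[Prop.~7.13]{MZ}.
Unlike for $n\le2$, the second one can be an equality for a component without very stable points (Example~\ref{ex:21}).
We do not classify such components, nor do we compute $m_F(t)$ in general.

Two natural strengthenings of Theorem~\ref{thmA} are false.
First, the duals in part~(1) cannot be dropped: on $\Hilb^3T^*E$ no equivariant equivalence literally interchanges each $\cW_I$ with $\cP_I$ (Proposition~\ref{prop:no-swap}).
Thus part~(1) is the sense in which (MS) holds.
Second, \cite[Conj.~7.14]{MZ} asks for inclusions of the mirror sheaves along $\T$-curves.
They exist for $T^*E$ and the Painlev\'e surfaces, but the conjecture fails for all other $S$ once $n\ge3$ (Proposition~\ref{prop:inclusions}).

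\subsection{Organization}
Section~\ref{sec:surf} treats the case $n=1$.
In Section~\ref{sec:dual} we prove the duality and compute the pairings.
The geometry of $\cW_I$ is described in Section~\ref{sec:geom}.
Section~\ref{sec:mult} contains the proof of Theorem~\ref{thmC}, and Section~\ref{sec:counter} the two counterexamples.

\section{Surfaces}\label{sec:surf}
In this section, we show that the mirror of the tautological bundle $V_p$ is $\cO_{D_p}$.

\subsection{Conventions}
We work over $\C$, and all sheaves are $\T$-equivariant.
A coordinate on a line of weight $i$ has degree $i$.
We write $\chi_t$ for Hilbert series, $t^i\mathcal F$ for the twist of $\mathcal F$ raising degrees by $i$, and $[j]_t=1+t+\dots+t^{j-1}$.
The function $\theta$ on $S$ has degree $e$.

Let $D(Y)$ denote the bounded derived category of $\T$-equivariant coherent sheaves, and $D_G(Y)$ its version for $G\times\T$.
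Functors are derived, and $(-)^\vee$ is the derived dual; fibres of sheaves at points are underived.
The complexes $\RG$ and $\RHom$ are graded by $\T$.
Our kernels are equivariant, with support proper over both factors, so the adjoint functors have equivariant kernels too.
Invertibility of the unit and counit can be tested after forgetting a group action.
Hence the equivalences we quote hold equivariantly.

The following two lemmas are known; see~\cite{Kru} for the first and~\cite[\S2]{Ari} for the second.

\begin{lm}\label{lm:transpose}
Let a finite group $G$ act on a diagram $M\xleftarrow{\rho}X\xrightarrow{\pi}Y$, trivially on $M$.
Assume that $M,Y$ are smooth and quasi-projective, $\rho$ is finite flat, $\pi$ is proper, and $\Phi=\pi_*\rho^*:D(M)\to D_G(Y)$ is an equivalence.
Put $\Psi=(\rho_*\pi^*-)^G$.
Then
\begin{gather}
\RG(M,A\otimes\Psi B)\simeq\RG(Y,\Phi A\otimes B)^G,\label{eq:transpose}\\
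\Phi^{-1}B\simeq\Psi(B^\vee)^\vee\simeq\bigl(\rho_*(\omega_\rho\otimes\pi^*B)\bigr)^G.\label{eq:inverse}
\end{gather}
In particular, $\Psi$ is an equivalence.
\end{lm}
\begin{proof}
By the projection formula, both sides of~\eqref{eq:transpose} equal $\RG(X,\rho^*A\otimes\pi^*B)^G$.
Replacing $B$ with $B^\vee$ gives $\Hom(\Psi(B^\vee)^\vee,A)\simeq\Hom(B,\Phi A)$, whence the first isomorphism in~\eqref{eq:inverse}.
The second is duality for $\rho$.
\end{proof}

\begin{lm}\label{lm:CM}
Let $f:X\to Y$ be a map from a Cohen--Macaulay variety to a smooth one, and $\mathcal F$ a Cohen--Macaulay sheaf of codimension $c$ on $Y$.
If $f^{-1}(\Supp\mathcal F)$ has codimension at least $c$, then the complex $f^*\mathcal F$ is a Cohen--Macaulay sheaf of codimension $c$.
\end{lm}
\begin{proof}
Locally $\mathcal F$ has a free resolution of length $c$.
Its pullback is exact outside codimension $c$, hence is a resolution by the Peskine--Szpiro acyclicity lemma.
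We conclude by the Auslander--Buchsbaum formula.
\end{proof}

\subsection{Legs}\label{ssec:legs}
Let $S$ be parabolic, and put $\Gamma=\Z/e$, $Y=T^*E=E\times\C$.
Let $C\subset S$ be the curve of fixed points, that is the strict transform of $E/\Gamma$.
Take $u\in E$ with stabilizer of order $c\ge1$.
Let $\xi$ be a local coordinate at $u$ which is an eigenvector for the stabilizer, and $\eta$ the coordinate on $\C$, so that $\theta=\eta^e$.
Along the fibre of $S\to E/\Gamma$ over $u$, the surface $S$ is modelled on the toric resolution of $\C^2/(\Z/c)$.
This fibre is a chain $\Sigma_1\cup\dots\cup\Sigma_c$ of $c-1$ projective lines followed by an affine line; we call it a \emph{leg}.
Put $\Sigma_0=C$.
The functions $\xi^c$ and $\xi\eta$ vanish along $\Sigma_r$ to orders $r$ and $1$ respectively.

The fixed points of the leg are $p_i=\Sigma_{i-1}\cap\Sigma_i$, and we order them as $p_1\prec\dots\prec p_c$.
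The toric coordinates at $p_i$ are
\begin{equation}\label{eq:toric}
x=\xi^{c-i+1}\eta^{1-i},\qquad y=\xi^{i-c}\eta^i,\qquad\text{with}\quad\operatorname{ord}_{\Sigma_r}x=r-i+1.
\end{equation}
They have degrees $1-i$ and $i$, and $\Sigma_i$ is the closure of $W_{p_i}^+$.

If $S$ is Painlev\'e, we disregard its bottom fixed point.
Every other fixed point $p$ has tangent weights $-1$ and $e$, and $W_p^+$ is a section of $\theta$; see~\cite[\S3.5]{MZ}.
We regard it as a leg with one fixed point.

In both cases, we write $\Sigma_p=\overline{W_p^+}$ and denote the tangent weights at $p$ by $-l_p\le0<w_p$.
The point $p$ is isolated in $S^\T$ if and only if $l_p>0$, or equivalently $w_p>1$.
Points on different legs are incomparable.
We put
\[
j_p=\#\{q:q\succeq p\},\qquad c_p=w_p+j_p-1,\qquad m_p=j_pe/c_p.
\]
Thus $c_p$ is the positive weight at the top of the leg, and $p$ is very stable if and only if $j_p=1$.
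Finally,
\[
d(p,q)=\#\{q':p\preceq q'\preceq q\},\qquad D_p=\sum\nolimits_qd(p,q)\Sigma_q.
\]

On an equivariant \'etale neighbourhood of $p$ we fix coordinates $x,y$ of degrees $-l_p,w_p$ such that $\theta=x^{m'_p}y^{m_p}$ for some $m'_p\ge0$.
We use~\eqref{eq:toric} in the parabolic case, and take $y=\theta$ in the Painlev\'e case.
These coordinates identify the formal neighbourhood of $W_p^+$ with that of the $y$-axis in $\C^2$.

\subsection{Tautological bundles}
Suppose first that $S$ is parabolic.
Then $S$ is the $\Gamma$-Hilbert scheme of $Y$.
By~\cite{BKR}, Lemma~\ref{lm:transpose} applies to the universal family $S\xleftarrow{\rho_0}X_0\xrightarrow{\pi_0}Y$, and gives equivalences $\Phi_0,\Psi_0$.
Let $\mathcal N$ be the normalized Poincar\'e bundle on $E\times E$, linearized for the diagonal action of $\Gamma$ so that the fibre at the origin is trivial.
Its pullback to $Y\times_\C Y$ is the kernel of a Fourier--Mukai autoequivalence $\sF_0$ of $D_\Gamma(Y)$.
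We set $\sF=\Psi_0\sF_0\Phi_0$, and let $o$ be the top of the leg over $0\in E$.

The Fourier--Mukai transform of $\cO_{X_0}$ is the universal $\Gamma$-equivariant Higgs bundle $\mathbb E$ on $S\times E$, see~\cite{Gro}.
For $p$ on the leg over $u$, let $B_p\subset E$ be the orbit $\Gamma u$ taken with multiplicity $j_p$.
This divisor has degree $m_p$.
The tautological bundle of $p$ is
\begin{equation}\label{eq:Vp}
V_p=\bigl(\mathrm{pr}_{S*}(\mathbb E|_{S\times B_p})\bigr)^\Gamma=\Psi_0\sF_0(\cO_{B_p\times\C}).
\end{equation}
For $p\in C$ this is the fibre of the underlying parabolic bundle on $E/\Gamma$.
The higher points of the leg give the steps of the parabolic flag, written as quotients.

If $S$ is Painlev\'e, choose any of its (non-bottom) fixed points as $o$.
The ideal sheaf $\mathcal I_\Delta$ of the diagonal in $S\times_\C S$ is the kernel of an equivalence, as for any projective Gorenstein fibration in genus one curves with trivial dualizing sheaf~\cite[Prop.~2.16]{HLS}.
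Let $\sF$ have kernel $\mathcal I_\Delta\otimes(\cO(\Sigma_o)\boxtimes\cO(\Sigma_o))$.
This kernel is flat over both factors.
Restricting it to $\Sigma_p\times_\C S\simeq S$, we find that $V_p\coloneqq\sF(\cO_{\Sigma_p})$ is the line bundle $\cO(\Sigma_o-\Sigma_p)$, up to a character.
We twist the kernel by a character so that $V_o=\cO_S$.

\begin{prop}\label{prop:surface}
The kernel of $\sF$ is a maximal Cohen--Macaulay sheaf $\cK$ on $S\times_\C S$, invariant under the exchange of factors.
Moreover:
\begin{enumerate}
\item $\sF(\cO_{D_p})\simeq V_p$ is a vector bundle of rank $m_p$, and $V_o\simeq\cO_S$;
\item $H_{pq}\coloneqq\RG(D_p,V_q)$ is a graded free $\C[\theta]$-module of rank $m_pm_q$ in cohomological degree zero, and $H_{pq}\simeq H_{qp}$;
\item $\chi_t(H_{po})=[j_p]_t/(1-t^{c_p})$.
\end{enumerate}
\end{prop}
\begin{proof}
In the Painlev\'e case, $\mathcal I_\Delta$ is the ideal of a smooth surface in a Cohen--Macaulay threefold, hence is maximal Cohen--Macaulay.
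The isomorphism $H_{pq}\simeq H_{qp}$ comes from the symmetry of $\cK$.
The rest is clear, since $D_p$ is a section.

Let $S$ be parabolic.
To obtain $\cK$, we view $\mathcal N$ as a sheaf of codimension one on $Y\times Y$, pull it back to $X_0\times X_0$, push forward along the finite map $\rho_0\times\rho_0$, and take invariants for the diagonal action of $\Gamma$.
The first claim follows from Lemma~\ref{lm:CM} and the symmetry of $\mathcal N$.

Let $p=p_i$ and $j=j_p=c-i+1$.
Since $X_0$ is closed in $S\times_{Y/\Gamma}Y$, the line bundle $\Psi_0(\cO(B_p\times\C))$ is the sheaf of rational functions on $S$ generated by the invariant local sections of $\cO(B_p\times\C)$.
Away from the leg it is $\cO_S$.
Along the leg it is generated by $1$ and the monomials
\[
\xi^{-s}\eta^{c-s}=(\xi\eta)^{j-s}x^{-1},\qquad1\le s\le j,
\]
hence by $1$ and $x^{-1}$.
By~\eqref{eq:toric}, it is therefore $\cO_S(D_p)$.
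Now~\eqref{eq:inverse} shows that $\Phi_0^{-1}$ takes the inclusion $\cO(-B_p\times\C)\subset\cO_Y$ to $\cO(-D_p)\subset\cO_S$.
Thus
\[
\Phi_0(\cO_{D_p})\simeq\cO_{B_p\times\C}.
\]
As $\sF_0(\cO_{B_p\times\C})$ is a vector bundle of rank $m_p$, equal to $\cO_Y$ for $p=o$, we obtain~(1).
By~\eqref{eq:transpose},
\begin{equation}\label{eq:Hpq}
H_{pq}\simeq\bigl(H^0(B_p\times B_q,\mathcal N)\otimes\C[\eta]\bigr)^\Gamma,
\end{equation}
which gives~(2).
For $q=o$ this is $(\C[\xi,\eta]/\xi^j)^{\Z/c}$, with basis $(\xi\eta)^s\eta^{cr}$, $0\le s<j$, $r\ge0$.
This proves~(3).
\end{proof}

\begin{rmk}
Formula~\eqref{eq:Vp} makes precise the description in~\cite[\S7.2, \S7.6]{MZ}, and the fibres $V_p|_o$ are those listed there.
At the tops of other legs, \eqref{eq:Hpq} also involves the characters by which the stabilizers act on the fibres of $\mathcal N$.
These are not recorded in~\cite[Table~4]{MZ}, which we do not use.
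\end{rmk}

\section{Mirror duality for Hilbert schemes}\label{sec:dual}
In this section, we prove Theorem~\ref{thmA}(1) and Theorem~\ref{thmB}.

\subsection{Fixed ideals}
By~\cite[Prop.~4.4, Cor.~4.5]{MZ}, the fixed ideals are the finite intersections $I=\bigcap_pI_p^{\lambda(p)}$, where
\[
I_p^\lambda=(x^{\lambda_1},x^{\lambda_2}y,x^{\lambda_3}y^2,\ldots)
\]
in the coordinates at $p$.
Thus rows run in the direction of $x$, and columns in the direction of $y$.
The multiplicity of the corresponding component of the core is~\cite[Th.~4.19, Prop.~4.22]{MZ}
\begin{equation}\label{eq:mF}
m_F=\frac{n!}{\prod_an_a!}\prod\nolimits_am_{p_a}^{n_a}.
\end{equation}

Let $\Lambda\subset S$ be a finite union of legs, and $N_\Lambda\subset\M$ the closed set of subschemes supported on $\Lambda$.
A point of $S$ lies on $\Lambda$ if and only if its limit as $t\to0$ does.
Since the Hilbert--Chow map is equivariant, we get
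\begin{equation}\label{eq:N}
N_\Lambda=\bigsqcup\nolimits_JW_J^+,
\end{equation}
the union being over the finitely many fixed ideals supported on $\Lambda$.
Hence $N_\Lambda$ has pure dimension $n$, and its components are the closures of these $W_J^+$; compare~\cite[Ch.~7]{Nak}.

\subsection{The equivalence}
Let $X=(\M\times_{\Sym^nS}S^n)_{\mathrm{red}}$.
By Haiman's theorem~\cite{Hai}, $X$ is Gorenstein and $\rho$ is finite flat of degree $n!$.
Moreover $\Phi=\pi_*\rho^*:D(\M)\to D_{\fS_n}(S^n)$ is an equivalence~\cite{BKR,Hai}, so Lemma~\ref{lm:transpose} applies.
The kernel $\cK^{\boxtimes n}$ defines an autoequivalence $\sF_n$ of $D_{\fS_n}(S^n)$, whose inverse is the external power of the inverse kernel~\cite{Plo}.
As in~\cite[Ansatz~4]{MZ}, we set
\[
\fL=\Psi\circ\sF_n\circ\Phi.
\]

The kernel of $\fL$ is $((\rho\times\rho)_*(\pi\times\pi)^*\cK^{\boxtimes n})^{\fS_n}$, which is invariant under the exchange of factors.
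The scheme $X\times_{\C^n}X$ is finite over $\M\times_\Base\M$, which has dimension $3n$.
By Lemma~\ref{lm:CM}, the kernel is therefore a maximal Cohen--Macaulay sheaf on $\M\times_\Base\M$.
Over $n$ distinct non-zero points of $\C$ all group actions above are free, and it is a Poincar\'e bundle on $E^n\times E^n$.

\begin{thm}\label{thm:duality}
For any fixed ideal $I$, the sheaf $\cW_I$ of~\eqref{eq:defs} is Cohen--Macaulay of dimension $n$, and
\[
\Phi(\cW_I)\simeq\Ind_{\fS_I}^{\fS_n}\cO_{D_I},\qquad\fL(\cW_I)\simeq\cP_I,\qquad\fL(\cP_I^\vee)\simeq\cW_I^\vee.
\]
\end{thm}
\begin{proof}
Let $\Lambda$ be the union of the legs which meet the support of $I$.
The scheme $X_I=\pi^{-1}(D_I)$ is mapped into $N_\Lambda$ by the finite map $\rho$, so $\dim X_I\le n$.
Since $D_I$ is a local complete intersection of codimension $n$, Lemma~\ref{lm:CM} shows that $\pi^*\cO_{D_I}=\cO_{X_I}$ is Cohen--Macaulay of dimension $n$.
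The same then holds for the direct summand $\cW_I$ of $\rho_*(\omega_\rho|_{X_I})$.
By~\eqref{eq:inverse} and Frobenius reciprocity,
\[
\Phi^{-1}(\Ind\cO_{D_I})\simeq\cW_I,\qquad\Psi(\Ind V_I)\simeq\cP_I.
\]
The functor $\sF_n$ commutes with induction and external products.
Hence $\sF_n(\Ind\cO_{D_I})\simeq\Ind V_I$ by Proposition~\ref{prop:surface}, and so $\fL(\cW_I)\simeq\cP_I$.

By the symmetry of the kernel, $\RG(\fL A\otimes B)\simeq\RG(A\otimes\fL B)$ for all $A,B$.
Therefore
\[
\RHom(\fL(\cP_I^\vee),\fL B)\simeq\RG(\fL(\cW_I)\otimes B)\simeq\RG(\cW_I\otimes\fL B)\simeq\RHom(\cW_I^\vee,\fL B)
\]
naturally in $B$.
The last claim follows by Yoneda's lemma.
\end{proof}

\begin{ex}
For $I=I_o^{(n)}$, the bundle $\cP_I$ is the Procesi bundle $\rho_*\cO_X$, and $X_I=X\times_{S^n}\Sigma_o^n$.
The normal bundle of $\Sigma_o$ is trivial, so up to a character
\[
\fL\bigl((\rho_*\cO_X)^\vee\bigr)\simeq\Psi(\Ind\cO_{D_I}^\vee)\simeq\rho_*\cO_{X_I}[-n].
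\]
Thus the sheaf $\rho_*\cO_{X_I}$ predicted in~\cite[Rem.~7.12]{MZ} is the transform of the dual Procesi bundle.
The inverse transform of the Procesi bundle itself carries the additional twist by $\omega_\rho$.
\end{ex}

\subsection{Pairings}
Let $I\in F$ and $J\in F'$ be fixed ideals, with columns indexed by $a$ and $b$.
Let $\Theta$ be the set of non-negative integer matrices with $\sum_bA_{ab}=n_a$ and $\sum_aA_{ab}=n_b$.

\begin{thm}\label{thm:pairing}
Both $\RHom(\cW_I^\vee,\cP_J)$ and $\RHom(\cP_I^\vee,\cW_J)$ are concentrated in cohomological degree zero, and isomorphic to the graded $\C[\Base]$-module
\[
\bigoplus_{A\in\Theta}\bigotimes_{a,b}\Sym^{A_{ab}}H_{p_ap_b},
\]
where symmetric powers and tensor products are taken over $\C$.
This module is free of rank $m_Fm_{F'}$.
\end{thm}
\begin{proof}
By~\eqref{eq:transpose} and Theorem~\ref{thm:duality}, we have $\C[\Base]$-linear isomorphisms
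\[
\RHom(\cW_I^\vee,\cP_J)\simeq\RG(\cW_I\otimes\cP_J)\simeq H^{\fS_n},\qquad H=\RG(S^n,\Ind\cO_{D_I}\otimes\Ind V_J).
\]
The double cosets $\fS_I\backslash\fS_n/\fS_J$ are indexed by $A\in\Theta$, with stabilizers $\fS_A=\prod\fS_{A_{ab}}$.
The Mackey and K\"unneth formulas give
\[
H\simeq\bigoplus\nolimits_A\Ind_{\fS_A}^{\fS_n}\bigotimes\nolimits_{a,b}H_{p_ap_b}^{\otimes A_{ab}}.
\]
Taking invariants, we obtain the stated module.
It is symmetric in $I$ and $J$ by Proposition~\ref{prop:surface}(2), so it also computes $\RHom(\cP_I^\vee,\cW_J)\simeq\RG(\cW_J\otimes\cP_I)$.

By the same proposition and~\eqref{eq:mF}, $H$ is free of rank $m_Fm_{F'}$ over $\C[\theta_1,\ldots,\theta_n]$.
Hence it is free over $\C[\Base]$, and so is its graded direct summand $H^{\fS_n}$.
The rank of the latter is $m_Fm_{F'}$ by Galois descent at the generic point.
\end{proof}

\section{Geometry of the mirror sheaves}\label{sec:geom}
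In this section, we relate $\cW_I$ to upward flows and finish the proof of Theorem~\ref{thmA}.
Throughout, $I$ has diagrams $\lambda(p)$ and columns $a$.
A second fixed ideal $J$ has diagrams $\nu(q)$ and rows $r$, of length $n_r$ and base point $q_r$.

\subsection{The cycle}
Summing over non-negative integer matrices with $\sum_rA_{ar}=n_a$ and $\sum_aA_{ar}=n_r$, define
\begin{equation}\label{eq:M}
M_{IJ}=\sum_A\prod_{a,r}\binom{d(p_a,q_r)}{A_{ar}}.
\end{equation}
This is the coefficient in Theorem~\ref{thmA}(3).

\begin{thm}\label{thm:cycle}
The cycle of $\cW_I$ is $\sum_JM_{IJ}[\overline{W_J^+}]$.
\end{thm}
\begin{proof}
Let $\Lambda$ be the union of the legs meeting the support of $I$.
The support of $\cW_I$ is a union of components of $N_\Lambda$, and $M_{IJ}=0$ unless $J\in N_\Lambda$.
So let $J\in N_\Lambda$.

Choose distinct non-zero numbers $y_r$.
Let $Z$ be the disjoint union of the subschemes $(x^{n_r},y-y_r)$, written in the coordinates along $W_{q_r}^+$.
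The ideal of the part of $Z$ along $W_q^+$ contains the elements
\[
x^i\prod\nolimits_{r:\,q_r=q,\ n_r>i}(y-y_r),\qquad i\ge0.
\]
The torus rescales the $y_r$ with positive weight, and as $t\to0$ these elements tend to the generators of $I_q^{\nu(q)}$.
Hence $Z\in W_J^+$.

The subschemes near $Z$ are given by ideals $(f_r(x),y-g_r(x))$, with $f_r$ monic of degree $n_r$ and $\deg g_r<n_r$.
The coefficients of the $f_r$ and $g_r$, centred at $Z$, are formal coordinates on $\M$.
The set $N_\Lambda$ is given by $f_r=x^{n_r}$ for all $r$.
It is thus smooth at $Z$, with completed local ring $\C[[g]]$, and agrees there with $\overline{W_J^+}$.

The cover $X$ is obtained by ordering the roots of the $f_r$.
Over the formal neighbourhood of $Z$, its components are indexed by the maps $\varphi$ from $\{1,\ldots,n\}$ to the set of rows with $|\varphi^{-1}(r)|=n_r$.
Each has ring of functions $\C[[x_1,\ldots,x_n,g]]$.
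On it, $\omega_\rho$ is generated by the inverse of a product of Vandermonde determinants, on which the stabilizer of $\varphi$ acts by the sign character.
If the index $i$ belongs to the column $a$ and $\varphi(i)=r$, then the $i$-th equation of $D_I$ is $x_i^{d(p_a,q_r)}$.
The $\fS_I$-orbits of maps $\varphi$ correspond to the matrices in~\eqref{eq:M}, with stabilizers $\prod\fS_{A_{ar}}$.
Consequently the completed stalk of $\cW_I$ at $Z$ is, as a $\C[[g]]$-module,
\[
\C[[g]]\otimes\bigoplus_A\bigotimes_{a,r}{\textstyle\bigwedge^{A_{ar}}}\bigl(\C[x]/x^{d(p_a,q_r)}\bigr).
\]
Its rank $M_{IJ}$ is the length of $\cW_I$ at the generic point of $W_J^+$.
\end{proof}

\subsection{Chains of $\T$-curves}
A \emph{$\T$-curve from $I$ to $I'$} is the closure of a non-constant orbit with limit $I$ at $0$ and $I'$ at $\infty$.
We use the two moves from the proof of~\cite[Th.~4.9]{MZ}.
\begin{enumerate}[label=(\roman*)]
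\item Move one box of $\lambda(p)$ to a higher row, so as to obtain a partition.
\item Remove the last row of $\lambda(p_i)$, provided it has length one, and add a box to the first row of $\lambda(p_{i+1})$. Here $p_i,p_{i+1}$ are consecutive points of a leg.
\end{enumerate}
Each is realized by a $\T$-curve from the old ideal to the new one.
For~(i), let $f,g$ be the monomials at the old and new positions of the box, and $\lambda^+$ the union of the two diagrams.
The ideals $I_p^{\lambda^+}+\C(g-sf)$, $s\in\mathbb P^1$, form the curve, and its direction is correct because $\deg g>\deg f$.
For~(ii), remove the row and add a reduced point $s\in\Sigma_i\setminus\{p_i,p_{i+1}\}$.
Near $p_i$ this replaces the generator $y^k$ with $y^k(y-s)$ and $xy^k$, so the row is restored as $s\to p_i$.
Near $p_{i+1}$ the curve $\Sigma_i$ is the $x$-axis, and the same computation adds a box to the first row.

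\begin{lm}\label{lm:chain}
If $M_{IJ}\ne0$, then $J$ is obtained from $I$ by a sequence of these moves.
\end{lm}
\begin{proof}
Take a matrix $A$ contributing to~\eqref{eq:M}.
Then $A_{ar}=0$ unless $p_a\preceq q_r$, and $A_{ar}\le1$ if $p_a=q_r$.
In particular $I$ and $J$ have the same length on each leg, and we may treat one leg at a time.
Write $\lambda^i,\nu^i$ for the diagrams at its $i$-th point.
A column $a$ at that point contributes at most $\min(k,n_a)$ to the first $k$ rows of $\nu^i$.
Therefore
\begin{equation}\label{eq:dom}
\sum_{i'<i}|\nu^{i'}|+\nu^i_1+\dots+\nu^i_k\le\sum_{i'<i}|\lambda^{i'}|+\lambda^i_1+\dots+\lambda^i_k\qquad\text{for all }i,k\ge1.
\end{equation}
Let $i$ be minimal with $\lambda^i\ne\nu^i$.
By~\eqref{eq:dom}, $\delta=|\lambda^i|-|\nu^i|$ is non-negative, and $\lambda^i$ dominates $\nu^i\cup(1^\delta)$.
If $p_i$ is the top of the leg, then $\delta=0$.
Moves~(i) generate the dominance order, so they take $\lambda^i$ to $\nu^i\cup(1^\delta)$.
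Next, $\delta$ moves~(ii) turn this diagram into $\nu^i$, and increase $\lambda_1^{i+1}$ by $\delta$.
The inequalities~\eqref{eq:dom} still hold, and we conclude by induction.
\end{proof}

\subsection{Fibres and support}
Put $\mathsf n(\nu)=\sum_i(i-1)\nu_i$, and let $\nu'$ be the transposed partition.
Let $R_\nu$ be the ring of functions on the fibre of $\rho$ over $I_0^\nu\in\Hilb^{|\nu|}\C^2$.
We use the following results of~\cite{Hai,GP}.
The ring $R_\nu$ is bigraded and Gorenstein, and its socle is the sign representation in $(x,y)$-bidegree $(\mathsf n(\nu'),\mathsf n(\nu))$.
Its quotient $R_\nu/(x)$ by all variables $x_i$ is the Garsia--Procesi ring.
This quotient is isomorphic to the permutation module $\Ind_{\fS_\nu}^{\fS_{|\nu|}}\C$, and its unique copy of the irreducible module labelled by $\nu$ has $y$-degree $\mathsf n(\nu)$.

\begin{lm}\label{lm:fibre}
Suppose that $|\nu(p)|=|\lambda(p)|$ for all $p$.
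Then the fibre $\cW_I|_J$ has dimension $M_{IJ}$.
Moreover $M_{II}=1$, and the line $\cW_I|_I$ has degree $\delta_I\coloneqq\sum_pl_p\,\mathsf n(\lambda(p)')$.
\end{lm}
\begin{proof}
Since $\rho_*\omega_\rho=(\rho_*\cO_X)^\vee$, the dual of $\cW_I|_J$ is the space of $\fS_I$-invariant functions on $\rho^{-1}(J)$ killed by the ideal of $X_I$.
Let $p(i)$ be the base point of the column containing the index $i$.
A point of $\rho^{-1}(J)$ is a permutation $(s_i)$ of the tuple $(p(i))$.
It lies in $X_I$ only if $s_i\succeq p(i)$ for all $i$, and this forces $s_i=p(i)$.
At that point the local ring is $\bigotimes_pR_{\nu(p)}$, and $X_I$ is given by $x_1=\dots=x_n=0$.

The annihilator of $(x)$ in $R_\nu$ is the dual of $R_\nu/(x)$, tensored with the socle.
Hence its space of $\fS_{\lambda'}$-invariants has dimension
\[
\dim\Hom_{\fS_{|\nu|}}\bigl(\Ind_{\fS_{\lambda'}}\C,\ \sgn\otimes\Ind_{\fS_\nu}\C\bigr).
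\]
This is the number of matrices of zeros and ones with row sums $\lambda'$ and column sums $\nu$, see~\cite[I.6--I.7]{Mac}.
On the other hand, going up each leg, we see that a matrix contributing to~\eqref{eq:M} has $A_{ar}=0$ unless $p_a=q_r$.
So $M_{IJ}$ is the product of the same numbers.

For $\nu=\lambda$ there is exactly one such matrix.
The corresponding invariant is dual to the irreducible module labelled by $\lambda$ in $R_\lambda/(x)$.
It thus has bidegree $(\mathsf n(\lambda'),0)$, and $\T$-degree $-l_p\,\mathsf n(\lambda')$.
Dualizing gives the last claim.
\end{proof}

\begin{thm}\label{thm:support}
Let $I$ be a fixed ideal.
\begin{enumerate}
\item We have $\Supp\cW_I\subset W_I^{\gg}$, with equality if $I$ is supported at very stable points of $S$.
\item On an open subset of $\M$ containing $W_I^+$ as a closed subvariety, $\cW_I\simeq t^{\delta_I}\cO_{W_I^+}$.
\item If $I$ is very stable, then $\cW_I\simeq\cO_{W_I^+}$.
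\end{enumerate}
\end{thm}
\begin{proof}
(1) The set $W_I^{\gg}$ contains every $\T$-curve starting at one of its fixed points.
The inclusion thus follows from Theorem~\ref{thm:cycle} and Lemma~\ref{lm:chain}.
If $I$ is supported at very stable points, then $D_I$ has a single fixed point.
Hence Lemma~\ref{lm:fibre} applies to every fixed $J\in\Supp\cW_I$, and gives $M_{IJ}\ne0$.
So the support contains $W_J^+$.
It is closed and contains $I$, which proves the equality.

(2) Embed $\M$ equivariantly into a projective space $\mathbb P(V)$, and let $h(J)$ be the weight of the line corresponding to $J$.
The function $h$ strictly increases along $\T$-curves, and $\overline{W_J^+}\subset\mathbb P(V_{\ge h(J)})$.
If $J\ne I$ and $M_{IJ}\ne0$, then $h(J)>h(I)$ by Lemma~\ref{lm:chain}.
The closed invariant set $\overline{W_J^+}$ therefore misses $I$, and hence all of $W_I^+$.
Remove from $\M$ these sets, the boundary of $W_I^+$, and the locus where the fibre of $\cW_I$ has dimension at least two.
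The last locus is also closed, invariant and disjoint from $I$, by Lemma~\ref{lm:fibre}.

On the remaining open set, $\cW_I$ is a line bundle on its scheme-theoretic support.
This scheme is Cohen--Macaulay, and generically reduced because $M_{II}=1$.
So it is the reduced variety $W_I^+$.
An equivariant line bundle on an affine space with positive weights is determined by its fibre at the origin, and~(2) follows from Lemma~\ref{lm:fibre}.

(3) If $I$ is very stable, then $W_I^{\gg}=W_I^+$, so (1) and~(2) give $\cW_I\simeq t^{\delta_I}\cO_{W_I^+}$ globally.
No $\T$-curve starts at $I$, so move~(i) is unavailable.
Thus every $\lambda(p)$ is a single column, and $\delta_I=0$.
\end{proof}

\begin{ex}
The inclusion in~(1) can be strict.
On a leg $p_1\prec p_2$ of $S_{\Z/2}$, take $I=I_{p_1}^{(1^3)}$ and $J=I_{p_2}^{(3)}$.
Three moves~(ii) show that $W_J^+\subset W_I^{\gg}$, while $M_{IJ}=\binom23=0$.
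\end{ex}

\section{Equivariant multiplicities}\label{sec:mult}
In this section, we compare the graded rank of $\theta_*\cW_I$ with the two equivariant multiplicities of the component $F\ni I$.

\subsection{Graded ranks}
Let $\kappa:\Base\simeq\Hilb^n\Sigma_o\subset\M$ be the zero section.
For a graded vector space $V$, we use the plethystic notation $h_k[\chi_t(V)]=\chi_t(\Sym^kV)$.

\begin{cor}\label{cor:rank}
The complex $\theta_*\cW_I\simeq\kappa^*\cP_I$ is a free $\cO_\Base$-module of rank $m_F$.
Its graded rank is
\begin{equation}\label{eq:chi}
\chi_I(t)=\prod_{i=1}^n(1-t^{ie})\prod_ah_{n_a}\!\left[\frac{[j_{p_a}]_t}{1-t^{c_{p_a}}}\right].
\end{equation}
\end{cor}
\begin{proof}
Take $J=I_o^{(1^n)}$.
Then $\cP_J=\cO_\M$ and $W_J^+=\kappa(\Base)$, so $\cW_J=\kappa_*\cO_\Base$ by Theorem~\ref{thm:support}(3).
Now apply Theorem~\ref{thm:pairing} and Proposition~\ref{prop:surface}(3).
\end{proof}

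We recall the definitions of~\cite[\S3.3]{MZ}.
For a box $s\in\lambda(p)$, let $\ell(s)$ be the number of boxes to its right, and $k(s)-1$ the number of boxes above it.
At the monomial ideal of $\lambda(p)$, the Hilbert scheme of $\C^2$ has local coordinates $u_s,v_s$ of $(x,y)$-bidegrees
\begin{equation}\label{eq:weights}
(-\ell(s),k(s))\qquad\text{and}\qquad(\ell(s)+1,1-k(s))
\end{equation}
respectively~\cite[Prop.~5.8]{Nak}.
Those of positive $\T$-degree are the $u_s$, of degree $\alpha_s=l_p\ell(s)+w_pk(s)$.
The virtual multiplicity is
\[
\mu_F(t)=\prod\nolimits_{i=1}^n(t^{ie}-1)\Big/\prod\nolimits_s(t^{\alpha_s}-1).
\]
Next, let $W=W_F^-$ be the smooth $n$-dimensional variety of points which tend to $F$ as $t\to\infty$, and $\mathcal J$ its ideal in a neighbourhood.
Let $\cG$ be the quotient of $\gr_{\mathcal J}\cO_\Core$ by its $\cO_W$-torsion.
It is a coherent sheaf of algebras on $W$, and
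\[
m_F(t)=\sum\nolimits_i(-1)^i\chi_t\bigl(\operatorname{Tor}_i^{\cO_W}(\cG,\C_I)\bigr).
\]

Given positive numbers $\gamma=(\gamma_p)$, put
\[
Q_\gamma(t)=\prod_{i=1}^n(t^{ie}-1)\Big/\prod_a\prod_{k=1}^{n_a}(t^{k\gamma_{p_a}}-1).
\]
We use this for $\gamma=w$ and for $\gamma=\beta$, where $\beta_p=e/m_p=c_p/j_p$.
Since $c_p=w_p+j_p-1$, we have $1\le\beta_p\le w_p$.

\subsection{A lower bound}
The idea is that at a general point of $W$, the transversal slice to the core is a graded complete intersection, but for a grading different from that of $\T$.

\begin{prop}\label{prop:lower}
We have $m_F(t)\ge Q_\beta(t)$ for all $t>1$.
\end{prop}
\begin{proof}
The definition of $m_F(t)$ only involves the formal neighbourhood of $I$.
We may therefore replace $\M$ with $\prod_p\Hilb^{|\lambda(p)|}\C^2$, the map to $\Base$ being induced by the monomials $x^{m'_p}y^{m_p}$.
We take the $u_s$ to be homogeneous functions on an affine neighbourhood of $I$ invariant under all coordinate scalings.
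They generate $\mathcal J$ near $I$.

Let $R$ be the ring of functions on the generic fibre of $W\to F$.
It is a polynomial ring over $\C(F)$ with generators of negative degree.
Let $G$ be the graded $R$-module given by $\cG$.
A finite free resolution shows that $m_F(t)=\chi_t(G)/\chi_t(R)$, where the Hilbert series are taken over $\C(F)$ and converge for $t>1$.
Comparing $G$ with a free submodule, we deduce that
\begin{equation}\label{eq:sub}
m_F(t)\ge\sum\nolimits_it^{\deg g_i}\qquad(t>1)
\end{equation}
for any homogeneous elements $g_i\in G$ which are linearly independent over $R$.

To find such elements, choose small distinct non-zero numbers $x_a$.
Let $Z$ be the union of the subschemes $(x-x_a,y^{n_a})$, the $a$-th one lying in the plane of $p_a$.
As in the proof of Theorem~\ref{thm:cycle}, $Z$ tends to $I$ as the $x_a$ tend to zero.
The point $Z$ is fixed by the scaling of $y$ in each plane.
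Thus $\T$ acts on it through the $x_a$, with non-positive weights, and $Z\in W$.

Near $(x_a,0)$ choose a branch of $z=x^{m'_p/m_p}y$, where $p=p_a$, so that $\theta=z^{m_p}$.
The subschemes near $Z$ are given by ideals
\[
\bigl(z^{n_a}-\varepsilon_{a,1}z^{n_a-1}+\dots+(-1)^{n_a}\varepsilon_{a,n_a},\ x-g_a(z)\bigr),\qquad\deg g_a<n_a.
\]
Let $z_1,\ldots,z_n$ be the roots of all the monic polynomials here, and $p(i)$ the base point of $z_i$.
The core is cut out by the elementary symmetric functions of the $z_i^{m_{p(i)}}$.
These equations only involve the $\varepsilon_{a,k}$, and define an Artinian local algebra $(B,\mathfrak m)$.
Analytically near $Z$, we thus have $W=\{\varepsilon=0\}$ and $\Core=W\times\operatorname{Spec}B$.
So $\cG$ is locally free at $Z$, with fibre $\gr_{\mathfrak m}B$.

Assign to $\varepsilon_{a,k}$ the auxiliary degree $k\beta_{p_a}$.
The equations of $B$ form a regular sequence of auxiliary degrees $e,2e,\ldots,ne$.
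Hence $B$ and $\gr_{\mathfrak m}B$ have auxiliary Hilbert series $Q_\beta(t)$.

As $Z$ is close to $I$, the differentials $du_s$ form a basis of the conormal space of $W$ at $Z$, and so do the $d\varepsilon_{a,k}$.
The scalings of $y$ act on this space.
By~\eqref{eq:weights}, for $s\in\lambda(p)$ the vector $du_s$ is a combination of those $d\varepsilon_{a,k}$ with $p_a=p$ and $k=k(s)$.
So the images of the $u_s$ generate $\gr_{\mathfrak m}B$, and are homogeneous of auxiliary degree $k(s)\beta_p\le\alpha_s$.
Choose monomials in the $u_s$ which give a basis of $\gr_{\mathfrak m}B$.
They are linearly independent at the generic point of $W$, and the $\T$-degree of each is at least its auxiliary degree.
We conclude by~\eqref{eq:sub}.
\end{proof}

\subsection{The inequalities}
\begin{thm}\label{thm:ineq}
For any fixed ideal $I\in F$ and any $t>1$,
\[
\mu_F(t)\le Q_w(t)\le\chi_I(t)\le Q_\beta(t)\le m_F(t).
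\]
If $F$ has a very stable point, all five terms are equal; otherwise $\mu_F(t)<\chi_I(t)$.
If the support of $I$ contains a wobbly isolated fixed point of $S$, then also $\chi_I(t)<m_F(t)$.
\end{thm}
\begin{proof}
Along the column $a$, the number $k(s)$ takes the values $1,\ldots,n_a$.
So the first inequality follows from $\alpha_s\ge w_pk(s)$.
It is strict if $\lambda(p)$ has at least two columns for some isolated $p$.
The last inequality is Proposition~\ref{prop:lower}.

We prove the other two column by column.
Fix $p$ and drop it from the notation.
Let $\mathsf e_k$ be the elementary symmetric function in infinitely many variables.
Euler's identity gives
\begin{equation}\label{eq:euler}
\prod\nolimits_{i=1}^k(t^{i\gamma}-1)^{-1}=\mathsf e_k(t^{-\gamma},t^{-2\gamma},\ldots).
\end{equation}
List the numbers $rc-i$, for $r\ge1$ and $0\le i<j$, in increasing order as $b_1<b_2<\cdots$, so that $b_{rj-i}=rc-i$.
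For $t>1$ we have $[j]_t/(1-t^c)=-\sum_mt^{-b_m}$.
Applying this to all powers of $t$ and expanding $h_k$ in power sums, we get
\begin{equation}\label{eq:pleth}
h_k\!\left[\frac{[j]_t}{1-t^c}\right]=(-1)^k\mathsf e_k(t^{-b_1},t^{-b_2},\ldots).
\end{equation}
In~\eqref{eq:chi} these signs multiply to $(-1)^n$, and turn $\prod(1-t^{ie})$ into $\prod(t^{ie}-1)$.
Comparing~\eqref{eq:euler} with~\eqref{eq:pleth}, it suffices to prove that
\[
m\beta\le b_m\le mw\qquad\text{for all }m\ge1.
\]
The left inequality reads $rc-i\beta\le rc-i$, and holds because $\beta\ge1$.
The right one holds because $b_1=w$, and consecutive terms differ by $1$ or $w$.
If $p$ is wobbly and isolated, then $j>1$ and $w>1$, so $\beta>1$.
In this case each of the two inequalities is strict for some $m$, and $Q_w(t)<\chi_I(t)<Q_\beta(t)$.

By~\cite[Prop.~4.13, 4.16 and~4.22]{MZ}, $F$ has a very stable point if and only if every isolated $p$ in the support of $I$ is very stable and carries a single column.
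In that case $\mu_F(t)=m_F(t)$ by~\cite[Th.~3.13]{MZ}.
In all other cases we have shown that one of the first two inequalities is strict.
\end{proof}

\begin{ex}\label{ex:21}
Let $S\ne T^*E$ and $I=I_o^{(2,1)}$.
This is a wobbly isolated fixed point, with $\chi_I(t)=[3]_{t^e}$.
We claim that $m_F(t)=[3]_{t^e}$ as well.
Here $\theta=y$.
By~\eqref{eq:weights}, the ring $R$ has generators of bidegrees $(1,0),(1,0),(2,-1)$.
The $R$-algebra $G$ is generated by $u_0$ of bidegree $(-1,2)$ and $u_1,u_2$ of bidegree $(0,1)$.
The equations $\sum y_i^2$ and $\sum y_i$ of the core have non-zero differentials at the point $Z$ above.
For degree reasons, their classes in $\mathcal J/\mathcal J^2$ are then $ru_0$ and $c_1u_1+c_2u_2+r'u_0$, with $r\ne0$ and constants $(c_1,c_2)\ne0$.
As $G$ is torsion-free, $u_0$ vanishes in it, and $G$ is generated by one element $u$ of degree $e$.
Its graded pieces $Ru^i$ are free or zero, and its rank is three.
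Thus $G=R[u]/u^3$.
\end{ex}

\section{Limits of the duality}\label{sec:counter}
In this section, we show that two strengthenings of Theorem~\ref{thmA} fail.

\subsection{Interchanging the two families}
\begin{prop}\label{prop:no-swap}
Let $I,J\in\Hilb^3T^*E$ be very stable ideals with columns of heights $2$ and $1$, possibly equal.
No exact autoequivalence of $D(\M)$ commuting with twists by characters sends $\cW_I$ to $\cP_I$ and $\cP_I$ to $\cW_J$, even up to shifts and characters.
\end{prop}
\begin{proof}
The rings of functions on $W_I^+$ and $W_J^+$ have Hilbert series $s(t)=(1-t)^{-2}(1-t^2)^{-1}$.
All $H_{pq}$ have Hilbert series $(1-t)^{-1}$, so Theorems~\ref{thm:pairing} and~\ref{thm:support}(3) give
\[
\chi_t(\cP_I|_J)\,s(t)=s(t)+(1-t)^{-3}.
\]
Hence $\chi_t(\cP_I|_J)=2+t$, and likewise $\chi_t(\cP_I|_I)=2+t$.
Since $\cW_J^\vee$ is a twist of $\cW_J[-3]$ by a character, we obtain
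\[
\chi_t(\cP_I,\cW_I)=(2+t^{-1})s(t),\qquad\chi_t(\cW_J,\cP_I)=-t^b(2+t)s(t)
\]
for some $b\in\Z$.
An equivalence as in the statement would make these equal up to a sign and a power of $t$, which they are not.
\end{proof}

\subsection{Inclusions along $\T$-curves}
Among other things, \cite[Conj.~7.14]{MZ} asks for sheaves $\cW'_I$ supported on $W_I^{\gg}$, whose mirrors are vector bundles of rank $m_F$, and such that $\cW'_J\subset\cW'_I$ whenever there is a $\T$-curve from $I$ to $J$.
Our sheaves $\cW_I$ have the first two properties.

\begin{prop}\label{prop:inclusions}
\leavevmode
\begin{enumerate}
\item Let $I$ be supported at very stable points of $S$, which is automatic for $T^*E$ and the Painlev\'e surfaces.
If there is a $\T$-curve from $I$ to $J$, then $\cW_J$ is a direct summand of $\cW_I$.
\item If $n(e-1)>e$, no collection of sheaves on $\Hilb^nS_{\Z/e}$ has all three properties above.
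\end{enumerate}
\end{prop}
\begin{proof}
(1) The point $J$ lies in $\overline{W_I^+}\subset\Supp\cW_I$.
As in the proof of Theorem~\ref{thm:support}(1), we get $|\nu(p)|=|\lambda(p)|$ and $M_{IJ}\ne0$.
By~\eqref{eq:dom}, $\nu(p)'$ dominates $\lambda(p)'$ for all $p$.
By monotonicity of Kostka numbers, the permutation module $\Ind_{\fS_{\nu(p)'}}\C$ is then a direct summand of $\Ind_{\fS_{\lambda(p)'}}\C$.
As $D_I=D_J$ is invariant under $\prod_p\fS_{|\lambda(p)|}$, the sheaf $\Ind_{\fS_J}^{\fS_n}\cO_{D_J}$ is a direct summand of $\Ind_{\fS_I}^{\fS_n}\cO_{D_I}$.
Apply $\Phi^{-1}$.

(2) We use the pair of ideals from~\cite[Prop.~5.3]{MZ}.
Let $p_1\prec p_2$ be the two lowest points on the leg $\Lambda$ of $o$.
Move~(ii) gives a $\T$-curve from $I=I_{p_1}^{(1^n)}$ to $J=I_{p_1}^{(1^{n-1})}\cap I_{p_2}^{(1)}$.
By~\eqref{eq:N}, both Lagrangian closures lie in $N_\Lambda$, which has dimension $n$.
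So $\cW'_I$ and $\cW'_J$ have finite length on the generic fibre of $\theta$.
Since mirror duality is the Fourier--Mukai transform there, these lengths are the ranks of the mirrors.
By~\eqref{eq:mF}, they equal $e^n$ and $ne^{n-1}(e-1)$.
The second is larger, so there is no inclusion $\cW'_J\subset\cW'_I$.
\end{proof}

\end{document}
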